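# A short proof of the entropic curvature bounds for the Bernoulli–Laplace and random transposition models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erbar, Maas and Tetali proved that the entropic Ricci curvature is at least $\frac{n+2}{2k(n-k)}$ for the Bernoulli–Laplace model and at least $\frac4{n(n-1)}$ for random transpositions. We obtain both bounds, with the same constants, from one half-page argument that works on every multislice. In a separate section we refine the argument to show that the curvature of random transpositions has order exactly $1/(n\log n)$. This answers a question of the same authors.

## 1. Results and previous work

Fix positive integers $k_1,\dots,k_q$ with sum $n$, where $q\ge2$. The *multislice* $X$ is the set of words $x=x_1\cdots x_n$ in which each letter $a\in\{1,\dots,q\}$ occurs $k_a$ times. Let $T$ be the set of all transpositions in $S_n$, acting on words by exchanging positions. Two distinct words are adjacent if some $\tau\in T$ maps one to the other, and this $\tau$ is then unique. Put
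$$d=\sum_{a<b}k_ak_b,\qquad m=\min_{a<b}\,(k_a+k_b).$$
The graph is connected and $d$-regular. Simple random walk crosses each edge at rate $1/d$. We write $\operatorname{Ric}$ for its entropic Ricci curvature in the sense of Erbar and Maas [3].

**Theorem 1.** *Simple random walk on $X$ satisfies $\operatorname{Ric}\ge\dfrac{m+2}{2d}$.*

The two main theorems of Erbar, Maas and Tetali [4] are special cases.

- **Bernoulli–Laplace.** Multiplicities $(k,n-k)$ give $m=n$ and $d=k(n-k)$, so $\operatorname{Ric}\ge\frac{n+2}{2k(n-k)}$.
- **Random transpositions.** Multiplicities $(1,\dots,1)$ give $m=2$ and $d=\binom n2$, so $\operatorname{Ric}\ge\frac4{n(n-1)}$.

**Previous proofs.** To my knowledge, these are the best lower bounds previously known for the two families. The existing proofs start, as ours does, from the Hessian criterion of [3].

- The proof in [4] expands the Hessian over pairs of adjacent edges. It proves separate lemmas for single edges, triangles and squares, and then counts these subgraphs in each model.
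- Fathi and Maas [5] prove a Bochner-type inequality involving an auxiliary weight on pairs of moves. For each model they choose a weight and estimate the remainder terms. For Bernoulli–Laplace they also use particle–hole duality. Erbar, Henderson, Menz and Tetali [2] develop related methods for conjugacy-invariant generating sets of groups.
- Pedrotti [9] bounds the Hessian in terms of coupling rates, and recovers the Bernoulli–Laplace bound from a contractive coupling of neighbouring states.

The methods of [2, 5, 9] also apply to chains with inhomogeneous rates, which we do not consider.

**What is new.** Our proof treats both models at once. It needs no decomposition into subgraphs, auxiliary weight or coupling, and it uses no property of the logarithmic mean except concavity.

The idea is to keep in the generator the transpositions that exchange equal letters, although they do nothing. The generator then visibly commutes with each transposition, so the Hessian can be bounded one transposition at a time by a sum of squares. The constant $m+2=4+(m-2)$ is read off from $m-1$ of these squares.

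Combining commutation with concavity is a known technique. It appears for mutually commuting moves in [3, Proposition 5.4] and in the intertwining method [1, 8]. Conjugacy invariance gives a similar sum of squares for Bakry–Émery curvature on groups in [6]. The observation here is that one such sum already contains the full constants of [4], including the part that [4] extracts from triangles.

Section 2 is the entire proof of Theorem 1. Section 3 proves an additional result. Let $\kappa_n$ be the optimal curvature bound for random transpositions. In [4] it is shown that $\frac4{n(n-1)}\le\kappa_n\le\frac2{n-1}$, and the correct order is left open. The question is raised again in [5], and I know of no earlier answer.

**Theorem 2.** *For every $n\ge2$,*
$$\frac1{6000\,(n-1)\log n}\ \le\ \kappa_n\ \le\ \frac4{(n-1)\log n}+\frac8{n(n-1)}.$$

## 2. Proof of Theorem 1

### The Hessian criterion

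The logarithmic mean $\theta(a,b)=\int_0^1a^pb^{1-p}\,dp$ is concave on $(0,\infty)^2$, because each $a^pb^{1-p}$ is. On a finite connected $d$-regular graph, let $Lf(x)=\sum_{y\sim x}(f(y)-f(x))$. For functions $\rho>0$ and $\psi$ on the vertices, define the following sums over ordered pairs of neighbours:
$$A=\sum_{x\sim y}\theta(\rho(x),\rho(y))\,(\psi(y)-\psi(x))^2,$$
$$\begin{aligned}B=\sum_{x\sim y}\Big[&\tfrac12(\psi(y)-\psi(x))^2\;\nabla\theta(\rho(x),\rho(y))\cdot(L\rho(x),L\rho(y))\\&-\theta(\rho(x),\rho(y))\,(\psi(y)-\psi(x))\,(L\psi(y)-L\psi(x))\Big].\end{aligned}$$

By definition, $\operatorname{Ric}\ge\kappa$ means that the relative entropy is $\kappa$-convex along geodesics of the discrete transport metric. The only result we quote is the standard infinitesimal form of this definition.

**Criterion** ([3, Theorem 4.5]). *Simple random walk satisfies $\operatorname{Ric}\ge\kappa$ if and only if $B\ge d\kappa A$ for all $\rho>0$ and all $\psi$.*

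In the notation of [3, 4], $\mathcal A=A/(2d|X|)$ and $\mathcal B=B/(2d^2|X|)$. Both are homogeneous of degree one in $\rho$, so $\rho$ need not be normalised.

### The proof

On the multislice,
$$Lf(x)=\sum_{\sigma\in T}\big(f(\sigma x)-f(x)\big).$$
Fix $\tau=(i\,j)\in T$ and set
$$g(x)=\psi(\tau x)-\psi(x),\qquad r(x)=(\rho(x),\rho(\tau x)),\qquad w(x)=\theta(r(x)).$$
Since $\tau T=T\tau$, we have $(Lf)\circ\tau=L(f\circ\tau)$ for every $f$. So the pairs $(x,\tau x)$ contribute
$$A_\tau=\sum_x wg^2\qquad\text{and}\qquad B_\tau=\sum_x\Big[\tfrac12g^2\,\nabla\theta(r)\cdot Lr-wg\,Lg\Big]$$
to $A$ and $B$, where $L$ acts on $r$ componentwise. (Terms with $\tau x=x$ vanish.) It suffices to show that $B_\tau\ge\frac{m+2}2A_\tau$.

By concavity, $\nabla\theta(r(x))\cdot(r(\sigma x)-r(x))\ge w(\sigma x)-w(x)$. Summing over $\sigma$ gives $\nabla\theta(r)\cdot Lr\ge Lw$. As $L$ is symmetric,
$$B_\tau\ \ge\ \sum_x w\Big[\tfrac12L(g^2)-g\,Lg\Big]\ =\ \frac12\sum_xw(x)\sum_{\sigma\in T}\big(g(\sigma x)-g(x)\big)^2.\tag{1}$$

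The function $g$ vanishes on words with equal letters in positions $i$ and $j$. Suppose that $x_i\ne x_j$, and consider the inner sum in (1).

- The term $\sigma=\tau$ equals $4g(x)^2$, because $g(\tau x)=-g(x)$.
- At least $m-2$ positions $l\notin\{i,j\}$ carry the letter $x_i$ or $x_j$. Take $\sigma=(j\,l)$ in the first case and $\sigma=(i\,l)$ in the second. Then $\sigma x$ has equal letters in positions $i$ and $j$, so the term equals $g(x)^2$.

Hence the inner sum is at least $(m+2)g(x)^2$ for every $x$, and $B_\tau\ge\frac{m+2}2A_\tau$. ∎

## 3. The order of the curvature for random transpositions

We now prove Theorem 2. Identify $X$ with $S_n$, on which $T$ acts by left multiplication, and let $d=\binom n2$. By the criterion, $d\kappa_n=\inf B/A$, taken over $\rho>0$ and nonconstant $\psi$. With $\lambda=\log(a/b)$, we have the elementary formulas
$$\lambda\,\theta(a,b)=a-b,\qquad\lambda^2\,\partial_1\theta(a,b)=\frac ba-1+\lambda,\qquad\lambda^2\,\partial_2\theta(a,b)=\frac ab-1-\lambda.\tag{2}$$

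### 3.1 Upper bound

For $\psi=\log\rho$, summation by parts and (2) give $A=-2\sum_x\rho\,L\psi$ and
$$B=\sum_xL\rho\,\Big(\frac{L\rho}\rho-L\psi\Big)+2\sum_xL\rho\,L\psi=\sum_xL\rho\,\Big(\frac{L\rho}\rho+L\psi\Big).$$

Let $t>1$, and let $\rho$ be the Ewens probability distribution
$$\rho(x)=\frac{t^{\#\text{cycles of }x}}{t(t+1)\cdots(t+n-1)}.$$
Let $I_{ij}(x)$ indicate that $i$ and $j$ lie in the same cycle of $x$, and put $S=\sum_{i<j}I_{ij}$. The transposition $(i\,j)$ splits a cycle if $I_{ij}=1$ and merges two cycles otherwise. Therefore
$$L\psi=(2S-d)\log t,\qquad\frac{L\rho}\rho=(t-t^{-1})\Big(S-\frac d{t+1}\Big).$$
Since $\sum_xL\rho=0$, the mean of $S$ under $\rho$ is $d/(t+1)$. It follows that
$$A=2d\,\frac{t-1}{t+1}\log t,\qquad B=(t-t^{-1})(t-t^{-1}+2\log t)\operatorname{Var}S.$$

The Ewens distribution is invariant under conjugation, and deleting $n$ from its cycle maps it to the Ewens distribution on $S_{n-1}$. We may therefore compute the following moments in $S_2$, $S_3$ and $S_4$:
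$$\mathbb EI_{12}=\frac1{t+1},\quad\mathbb EI_{12}I_{13}=\frac2{(t+1)(t+2)},\quad\mathbb EI_{12}I_{34}=\frac{t+6}{(t+1)(t+2)(t+3)}.$$
Summing the covariances gives
$$\operatorname{Var}S=\frac{d\,t}{(t+1)^2}\Big[1+\frac{2(n-2)}{t+2}+\frac{(n-2)(n-3)}{(t+2)(t+3)}\Big]=\frac{d\,t}{(t+1)^2}\cdot\frac{(n+t)(n+t+1)}{(t+2)(t+3)}.$$
Thus
$$\frac BA=\Big(1+\frac{t-t^{-1}}{2\log t}\Big)\frac{(n+t)(n+t+1)}{(t+2)(t+3)}.$$
Taking $t=n$ yields $d\kappa_n\le4+2n/\log n$, which is the upper bound.

### 3.2 Lower bound

We keep the concavity deficit discarded in (1), and estimate it on copies of $S_3$. Such deficits were used for abelian Cayley graphs in [7]. Copies of $S_3$ were considered in [4], where their off-diagonal terms were shown to give no gain that is uniform in $\rho$. We show that the gain decays only logarithmically in the ratio of neighbouring densities. When that ratio is large, the diagonal terms compensate.

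For an oriented edge $e=(x,y)$, write $\bar e=(y,x)$ and
$$g_e=\psi(y)-\psi(x),\quad r_e=(\rho(x),\rho(y)),\quad w_e=\theta(r_e),\quad\ell_e=\Big|\log\frac{\rho(x)}{\rho(y)}\Big|.$$
For oriented edges $e$ and $f$, define the nonnegative quantities
$$D(e,f)=w_e+\nabla\theta(r_e)\cdot(r_f-r_e)-w_f,\qquad F(e,f)=w_e(g_f-g_e)^2+g_e^2D(e,f).$$
With the deficit $D$ restored, the sum of (1) over $\tau$ becomes the identity
$$2B=\sum_{x,\tau,\sigma}F\big((x,\tau x),(\sigma x,\tau\sigma x)\big).\tag{3}$$
The maps $x\mapsto x\tau$ also commute with $L$ and enumerate the neighbours of $x$. The same computation therefore gives $2B=\sum_{x,\tau,\sigma}F((x,x\tau),(\sigma x,\sigma x\tau))$. Since $xT=Tx$, this reads
$$2B=\sum_{x,\tau,\sigma}F\big((x,\tau x),(\sigma x,\sigma\tau x)\big).\tag{4}$$

A *block* is a coset $Hx$, where $H$ is the group of permutations of a three-element set $\{i,j,l\}$. Each block induces a complete bipartite graph $K_{3,3}$, and each edge lies in $n-2$ blocks. For oriented edges of a block $K$, write $e\parallel f$ if they share no vertex and start on opposite sides of the bipartition. Put $\Phi(K)=\sum_{e\parallel f}F(e,f)$, summed over ordered pairs in $K$.

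Let $\tau=(i\,j)$ and $\sigma\in\{(i\,l),(j\,l)\}$. Then $\tau\sigma$ and $\sigma\tau$ are the two 3-cycles of $H$. So, for these two values of $\sigma$, (3) and (4) together pair $e=(x,\tau x)$ exactly once with each of the four edges $f\parallel e$ of $Hx$. Add (3) and (4), keeping only these terms and those with $\sigma=\tau$. This gives
$$4B\ \ge\ 2\sum_eF(e,\bar e)+\sum_K\Phi(K).\tag{5}$$
By (2), with $\sinh(0)/0$ read as $1$,
$$F(e,\bar e)=2w_eg_e^2\Big(1+\frac{\sinh\ell_e}{\ell_e}\Big).\tag{6}$$

**Lemma 3.** *For every oriented edge $e$ of a block $K$, we have $\Phi(K)\ge\dfrac{w_eg_e^2}{97+16\ell_e}$.*

*Proof.* Let $e=(x,y)$, $a=\rho(x)$ and $b=\rho(y)$.

*Case 1: $\rho\ge a/2$ on the side of $x$, and $\rho\ge b/2$ on the side of $y$.* Then $w_f\ge w_e/2$ for every edge $f$ of $K$. Choose vertex-disjoint edges $f,f'$ with $e\parallel f$ and $e\parallel f'$. Then $f\parallel\overline{f'}$, and these three pairs give
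$$\Phi(K)\ge w_e\Big[(g_e-g_f)^2+(g_e-g_{f'})^2+\tfrac12(g_f+g_{f'})^2\Big]\ge w_eg_e^2.$$
The last step is Cauchy–Schwarz, since the three quantities being squared sum to $2g_e$.

*Case 2: otherwise.* The claim is the same for $e$ and $\bar e$. We may therefore assume that some $x'$ on the side of $x$ has $\rho(x')=ua$ with $u<1/2$. Let $e'=(x',y)$, and choose $f$ with $f\parallel e$ and $f\parallel e'$. The tangent plane of $\theta$ at $r_f$ lies above $\theta$ at the midpoint of $r_e$ and $r_{e'}$. Hence
$$\begin{aligned}D(f,e)+D(f,e')&\ge2\theta\big(\tfrac{1+u}2a,b\big)-\theta(a,b)-\theta(ua,b)\\&=\int_0^1\Big[2\big(\tfrac{1+u}2\big)^p-1-u^p\Big]a^pb^{1-p}\,dp.\end{aligned}$$
On $(0,1]$, the second derivative of $s\mapsto s^p$ is at most $-p(1-p)$. So the bracket is at least $p(1-p)(1-u)^2/4$, and
$$D(f,e)+D(f,e')\ge\frac J{16},\qquad\text{where }J=\int_0^1p(1-p)\,a^pb^{1-p}\,dp.$$
The derivative of $p(1-p)(1-2p)$ is $1-6p(1-p)$, so integration by parts gives
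$$w_e-6J=-\log(a/b)\int_0^1p(1-p)(1-2p)\,a^pb^{1-p}\,dp\le\ell_eJ.$$
Thus $J/16\ge w_e/M$ with $M=96+16\ell_e$. By Cauchy–Schwarz again,
$$\Phi(K)\ge F(e,f)+F(f,e)+F(f,e')\ge w_e\Big[(g_e-g_f)^2+\frac{g_f^2}M\Big]\ge\frac{w_eg_e^2}{1+M}.\qquad∎$$

Average Lemma 3 over the 18 oriented edges of each block, and insert the result and (6) into (5):
$$B\ \ge\ \sum_ew_eg_e^2\,\Big[1+\frac{\sinh\ell_e}{\ell_e}+\frac{n-2}{72\,(97+16\ell_e)}\Big].$$
If $\ell_e\ge\log n$, the bracket is at least $1+\frac{n-1/n}{2\log n}\ge\frac n{2\log n}$. If $\ell_e\le\log n$, it is at least
$$\frac n{72\,(97+16\log n)}\ge\frac n{12000\log n},$$
because $97\le140\log2$. Since $A=\sum_ew_eg_e^2$, we conclude that $d\kappa_n\ge n/(12000\log n)$. This completes the proof of Theorem 2. ∎

The constant in the lower bound has not been optimised. The spectral gap and the modified logarithmic Sobolev constant of random transpositions both have order $1/n$ (see [4] and the references there). The entropic curvature is therefore smaller than both by a factor of order $\log n$.
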